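\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\K}{\mathscr K}
\newcommand{\kc}{\mathring{\kappa}}
\newcommand{\kb}{\bar\kappa}
\newcommand{\pole}{\mathfrak p}

\begin{document}

\title[Integral estimates for constrained curvature flows]{Constrained curvature flows on pinched Hadamard surfaces via integral estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Albert-Nicl\`os and Cabezas-Rivas on the area- and length-preserving curvature flows of convex curves on pinched Hadamard surfaces. The curvature is bounded by means of Wirtinger's inequality, without differentiating the Gauss curvature, and it becomes asymptotically constant under the pinching assumption alone. On rotationally symmetric surfaces with decreasing Gauss curvature, a Heintze--Karcher inequality identifies the limit and also shows that the curves never drift to infinity. Hence both flows always converge exponentially to a circle about the pole.
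\end{abstract}

\keywords{Constrained curvature flow; pinched Hadamard surface; Heintze--Karcher inequality}
\subjclass[2020]{53E10, 35K93, 35B40}
\maketitle

\section{Introduction and statement of the main result}

Let $(\cM,g)$ be a \emph{pinched Hadamard surface}: it is complete and simply connected, and its Gauss curvature satisfies
\[
-b^2\le \K\le -a^2,\qquad 0<a<b .
\]
Given a smooth embedded closed curve $\gamma_0:\mathbb S^1\to\cM$, we consider the maximal solution $\gamma:\mathbb S^1\times[0,\cT)\to\cM$ of
\begin{equation}\label{flow}
\partial_t\gamma=(h-\kappa)N,\qquad \gamma(\cdot,0)=\gamma_0,\qquad
h(t)=\frac{\int\kappa^{1+\alpha}\,ds}{\int\kappa^{\alpha}\,ds}.
\end{equation}
Here $N$ is the outer unit normal and $\kappa$ is the geodesic curvature of $\gamma_t=\gamma(\cdot,t)$. As in \cite{AC}, either $\alpha=0$, and the enclosed area is preserved, or $\alpha=1$, and the length is preserved. A curve is \emph{convex} if $\kappa\ge0$ and \emph{strictly convex} if $\kappa>0$.

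\begin{thm}\label{main}
Let $\cM$ be a pinched Hadamard surface and let $\gamma_0$ be smooth, embedded, closed and convex. Then the following hold for both flows \eqref{flow}.
\begin{enumerate}
\item[\rm(1)] $\gamma_t$ is embedded and strictly convex for every $t\in(0,\cT)$.
\item[\rm(2)] $\cT=\infty$.
\item[\rm(3)] $h$ is bounded and $\max_{\mathbb S^1}|\kappa(\cdot,t)-h(t)|\to0$ as $t\to\infty$. In particular, $\kappa$ subconverges uniformly to a constant.
\item[\rm(4)] Suppose that $\cM$ is rotationally symmetric about a pole $\pole$ and that $\K$ is a strictly decreasing function of the distance to $\pole$. Then the curves remain in a compact set, and $\gamma_t$ converges exponentially fast in $C^\infty$ to a geodesic circle centered at $\pole$. This circle encloses the same area as $\gamma_0$ if $\alpha=0$, and has the same length as $\gamma_0$ if $\alpha=1$.
\end{enumerate}
\end{thm}

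This contains the main theorem of Albert-Nicl\`os and Cabezas-Rivas \cite[Theorem 1.1]{AC}. There, (3) is stated under bounds on $\nabla\K$ and $\nabla^2\K$. Part (4) is stated there for $\alpha=0$ as a dichotomy: either the convergence above takes place, or a subsequence of the curves goes to infinity. We show that the first alternative always holds and the second never does. The word ``decreasing'' has to be understood strictly, here as in \cite{AC}, because every circle in the hyperbolic plane is stationary.

The proof rests on two observations. The first is that a short arc of the evolving curve has total curvature less than $\pi$, by a fixed margin. Wirtinger's inequality converts this margin into a bound on $\int\kappa^p\,ds$ for some $p>1$. Short arcs then have arbitrarily small total curvature, so the same argument works for $p=6$, and a bound on $\int\kappa_s^2\,ds$ follows. This gives (2) and (3).

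The second observation is that the Heintze--Karcher deficit appears with a good sign in the evolution of a weighted total curvature $Q$, which measures the distance from the curve to the pole. This confines the curves. The equality case of the same inequality identifies the limit, and Wirtinger's inequality gives the rate.

\subsection*{The result in relation to earlier work}
The area-preserving flow of convex plane curves goes back to Gage \cite{Ga}, and its analogue for hypersurfaces to Huisken \cite{Hu}. Hyperbolic space was treated by Cabezas-Rivas and Miquel \cite{CM} for $h$-convex hypersurfaces and by Wei and Yang \cite{WY} for convex curves.

For variable curvature, the only earlier proof that we know is the one in \cite{AC}. It bounds $\kappa$ by Tso's method \cite{Ts}. This requires an inball whose center stays fixed for a definite time, and the evolution equation of a support function, which involves third derivatives of the distance. It then obtains convergence from Ritor\'e's classification of curves of constant curvature \cite{Ri}, maximal regularity and a center manifold. None of these is needed here. The center manifold also yields a stability theorem for non-convex curves \cite[Theorem 1.2]{AC}, which we do not discuss.

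Several of our ingredients are borrowed. Applying Wirtinger's inequality on the set where $\kappa$ is large is an idea of Gage and Hamilton \cite{GH}; see \cite{MZ} for their approach to the planar length-preserving flow. The lower bound for $\kappa$, the angle estimate in Lemma \ref{geom}, the Bernstein estimates in Lemma \ref{higher} and the integrability in time of $\int(\kappa-h)^2ds$ are obtained essentially as in \cite{AC}. Angle estimates of this kind also appear in \cite{BD}. Lemma \ref{HK} is the two-dimensional case of Brendle's version \cite{Br} of the Heintze--Karcher inequality \cite{HK}, and we follow his proof. That inequality and weighted curvature integrals have been used along other flows, for instance in \cite{Sc,KW}, but we know of no earlier use of $Q$ to confine a non-local flow. All the borrowed estimates are proved below; we assume only local existence and textbook facts.

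\subsection*{Organization of the paper}
Section \ref{basic} collects the evolution equations and the higher derivative estimates. Section \ref{geometry} contains a lemma on convex curves that is independent of the flow. Part (1) of the theorem is proved in Section \ref{convex}, parts (2) and (3) in Section \ref{curvature}, and part (4) in Section \ref{rotation}.

\section{Basic properties of the flow}\label{basic}

We use local existence in its usual form: a smooth closed immersed curve with $\int\kappa\,ds>0$ is the initial value of a unique smooth solution of \eqref{flow} on a short time interval. (For normal graphs the flow is a scalar parabolic equation, in which $h$ is of lower order for the Schauder theory; see \cite[Chapter 8]{Lu}.)

Let $T$ be the unit tangent, so that $\nabla_sT=-\kappa N$ and $\nabla_sN=\kappa T$. Under any normal variation $\partial_t\gamma=FN$ one has
\begin{equation}\label{var}
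\partial_t\,ds=F\kappa\,ds,\qquad
\partial_t\partial_s=\partial_s\partial_t-F\kappa\,\partial_s,\qquad
\partial_t\kappa=-F_{ss}-(\kappa^2+\K)F .
\end{equation}
For the flow \eqref{flow} the last formula reads
\begin{equation}\label{kappa}
\partial_t\kappa=\kappa_{ss}+(\kappa-h)(\kappa^2+\K).
\end{equation}

If $r$ is the distance from a point and $\kc=\Delta r$ is the curvature of the circles about that point, then
\begin{equation}\label{hess}
\nabla^2r=\kc\,(g-dr^2),\qquad a\coth(ar)\le\kc\le b\coth(br).
\end{equation}
For these comparison inequalities, $a$ and $b$ need only bound $\K$ along the radial segment.

Write $\Gamma_t=\gamma_t(\mathbb S^1)$, let $L$ be its length, and put $I_p=\int\kappa^p\,ds$. When $\Gamma_t$ is embedded, it bounds a compact region $\Omega_t$ of area $A$. The initial values are $L_0$ and $A_0$. Integrals with no domain indicated are taken over the curve.

\begin{lemma}[Length, area and total curvature]\label{LA}
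As long as the curves are embedded, $L'\le0\le A'$ and
\[
0<\frac{I_1}{L}\le h\le\frac{I_2}{I_1},\qquad
aA_0\le aA\le L\le L_0,\qquad
2\pi\le I_1\le2\pi+\frac{b^2L_0}{a}.
\]
\end{lemma}

\begin{proof}
By Gauss--Bonnet, $2\pi\le I_1\le2\pi+b^2A$. The bounds on $h$ then follow from $I_1^2\le LI_2$. They give $A'=hL-I_1\ge0$ and $L'=hI_1-I_2\le0$. Finally, if $r$ is the distance from a point outside $\Omega_t$, then $aA\le\int_{\Omega_t}\Delta r\,dA\le L$.
\end{proof}

The next lemma serves both to extend the flow and to prove its convergence. Norms of maps refer to a fixed global chart of $\cM$.

\begin{lemma}[Higher derivatives and smooth limits]\label{higher}
Suppose that the curves stay in a compact set and that $\kappa$ and $h$ are bounded on $[0,\cT)$.
\begin{enumerate}
\item[\rm(a)] Every derivative $\kappa_m=\partial_s^m\kappa$ is bounded on $[0,\cT)$.
\item[\rm(b)] Suppose also that $e_m(t)=\max_{j\le m}\|\partial_s^j(\kappa-h)\|_\infty$ is integrable on $[0,\cT)$ for every $m$. Then $\gamma_t$ converges smoothly to an immersion $\gamma_\cT$, and $\|\gamma_t-\gamma_\cT\|_{C^m}\le C_m\int_t^{\cT}e_m$.
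\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\Box=\partial_t-\partial_s^2$. By \eqref{var} and \eqref{kappa},
\[
\Box\kappa_m=\partial_s^m\big[(\kappa-h)(\kappa^2+\K)\big]+\sum_{j=0}^{m-1}\partial_s^j\big[\kappa(\kappa-h)\kappa_{m-j}\big].
\]
Assume that $\kappa_0,\dots,\kappa_{m-1}$ are bounded, where $m\ge1$. By compactness and the Frenet equations, so is $\partial_s^j\K$ for $j\le m$. Hence $|\Box\kappa_m|\le C(1+|\kappa_m|)$ and $|\Box\kappa_{m-1}|\le C$. For a large constant $\Lambda$, the function $Z=\kappa_m^2+\Lambda\kappa_{m-1}^2$ therefore satisfies
\[
\Box Z\le C(1+\kappa_m^2)-2\Lambda\kappa_m^2+C\Lambda\le-Z+C',
\]
and it is bounded by the maximum principle.

(b) Let $x$ be the parameter on $\mathbb S^1$ and $v=|\partial_x\gamma|$. Since $\partial_x=v\partial_s$, the operator $\partial_x^m$ is a combination of the $\partial_s^j$, $j\le m$, whose coefficients are polynomials in $v,\dots,\partial_x^{m-1}v$. Apply it to $\partial_t\log v=\kappa(h-\kappa)$. Induction on $m$ shows that $|\partial_t\partial_x^m\log v|\le C_me_m$, so $\log v$ is bounded with all its derivatives. Applying it to $\partial_t\gamma=(h-\kappa)N$ now gives $\|\partial_t\gamma\|_{C^m}\le C_me_m$, which we integrate in time. The limit is an immersion because $\log v$ is bounded.
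\end{proof}

\section{Geometric properties of convex curves}\label{geometry}

Given $A_0,L_0>0$, define $\rho$ and $k$ by $\sinh(b\rho)=bA_0/L_0$ and $k=b\coth(b\rho)$.

\begin{lemma}[Total curvature of arcs]\label{geom}
Let $\Gamma=\partial\Omega$ be an embedded closed curve with $L\le L_0$, $A\ge A_0$ and $\kappa\ge\varepsilon$, where $0<\varepsilon\le a$. Then $\Omega$ is geodesically convex, and there is a point $q\in\Omega$ whose distance function $r$ satisfies
\begin{equation}\label{star}
r\ge\rho\quad\text{and}\quad\langle\nabla r,N\rangle\ge\varepsilon/k\qquad\text{on }\Gamma.
\end{equation}
Moreover, every arc $\sigma\subset\Gamma$, of length $|\sigma|$, satisfies
\begin{equation}\label{turn}
\int_\sigma\kappa\,ds\le2\arccos(\varepsilon/k)+k|\sigma| .
\end{equation}
\end{lemma}

\begin{proof}
Since $\kappa>0$, a geodesic segment in $\Omega$ with interior endpoints cannot touch $\Gamma$. So the set of interior points joined to a given one by a segment in the interior is open and closed in the interior. Thus $\Omega$ is convex.

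Let $q\in\Omega$ be a point farthest from $\Gamma$, at distance $d$. The inward normal segments that minimize the distance to $\Gamma$ cover $\Omega$ and have length at most $d$. Along each of them, the Jacobian $J(\tau)\ge0$ of the normal exponential map satisfies $J''=-\K J\le b^2J$, $J(0)=1$ and $J'(0)=-\kappa<0$. Hence $J\le\cosh(b\tau)$ and $A\le L\sinh(bd)/b$. It follows that $d\ge\rho$, so $\kc\le k$ on $\Gamma$.

By convexity we can write $\nabla r=\cos\beta\,N-\sin\beta\,T$ along $\Gamma$, with $|\beta|\le\pi/2$. Differentiating and using \eqref{hess}, we get
\begin{equation}\label{angle}
\kappa=\beta_s+\kc\cos\beta .
\end{equation}
At the maximum and at the minimum of $\beta$, this gives $\cos\beta=\kappa/\kc\ge\varepsilon/k$. Therefore $|\beta|\le\arccos(\varepsilon/k)$ everywhere, which proves \eqref{star}. Integrating \eqref{angle} over $\sigma$ gives \eqref{turn}.
\end{proof}

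\begin{cor}[Limits are embedded]\label{closed}
If curves as in Lemma \ref{geom}, with the same $A_0,L_0,\varepsilon$, converge in $C^1$ to an immersion, then the limit is embedded.
\end{cor}

\begin{proof}
Along a subsequence the points $q$ converge, and \eqref{star} passes to the limit. The limit curve thus winds once about the limit point and is transverse to the rays from it. So it meets each ray exactly once.
\end{proof}

\section{Preservation of convexity and embeddedness}\label{convex}

The following proposition contains Theorem \ref{main} (1).

\begin{prop}\label{conv}
For $t\in(0,\cT)$ the curve $\gamma_t$ is embedded and strictly convex. If $t_0\in(0,\cT)$, then
\[
\kappa\ge\varepsilon:=\min\big\{a,\min_{\mathbb S^1}\kappa(\cdot,t_0)\big\}>0\qquad\text{on }[t_0,\cT).
\]
\end{prop}

\begin{proof}
Let $[0,t_*)$ be the maximal interval on which the curves are embedded. There $h>0$, so \eqref{kappa} gives
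\[
\partial_t\kappa-\kappa_{ss}-(\kappa^2-h\kappa+\K)\kappa=-h\K>0 .
\]
The weak maximum principle yields $\kappa\ge0$. At a zero of $\kappa$ with $t>0$ the left-hand side would be non-positive. Hence $\kappa>0$ for $t\in(0,t_*)$.

At a spatial minimum with $\kappa<a$ we have $\kappa\le h$ and $\kappa^2+\K<0$, so $\partial_t\kappa\ge0$ by \eqref{kappa}. Thus $\min\kappa$ is non-decreasing while it is below $a$. This proves the lower bound on $[t_0,t_*)$ for every $t_0\in(0,t_*)$.

If $t_*<\cT$, then $\gamma_{t_*}$ is embedded by Lemma \ref{LA} and Corollary \ref{closed}. Embeddedness is an open condition, so this contradicts maximality.
\end{proof}

\section{Curvature control under the flow}\label{curvature}

From now on we fix $t_0\in(0,\cT)$ and consider times $t\in[t_0,\cT)$. The letters $c$ and $C$ denote positive constants independent of $t$.

\subsection{Integral bounds}

\begin{lemma}[From short arcs to $L^p$ bounds]\label{Lp}
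Let $p>1$. Suppose that there are constants $\ell>0$ and $0<\Theta<\frac{2\sqrt p}{p+1}\,\pi$ such that, for all $t$, every arc of $\Gamma_t$ of length at most $\ell$ has total curvature at most $\Theta$. Then $I_p\le C$.
\end{lemma}

\begin{proof}
By \eqref{var} and \eqref{kappa},
\[
I_p'=-p(p-1)\int\kappa^{p-2}\kappa_s^2\,ds+(p-1)(I_{p+2}-hI_{p+1})+p\int\K\kappa^{p-1}(\kappa-h)\,ds .
\]
The last term is at most $pb^2hI_{p-1}$. This is at most $CI_{p+1}$, because $h\le I_2/2\pi$ and, by H\"older's inequality, $I_2I_{p-1}\le LI_{p+1}$.

Put $d\theta=\kappa\,ds$ and $w=\kappa^{(p+1)/2}$, and let $\|\cdot\|$ be the norm of $L^2(d\theta)$. Then $\|w\|^2=I_{p+2}$ and $\|w_\theta\|^2=\frac{(p+1)^2}{4}\int\kappa^{p-2}\kappa_s^2\,ds$. Hence
\begin{equation}\label{Ip}
I_p'\le(p-1)\Big(\|w\|^2-\frac{4p}{(p+1)^2}\|w_\theta\|^2\Big)+CI_{p+1}.
\end{equation}

By Lemma \ref{LA} there is a constant $\lambda$ with $I_1\le\lambda\min\{\ell,L\}$ for all $t$. The set $\{\kappa>\lambda\}$ is then not the whole curve, and its length is at most $\ell$. So each of its components is an arc of $\theta$-length at most $\Theta$, and $z=(w-\lambda^{(p+1)/2})_+$ vanishes at the endpoints. Wirtinger's inequality on each component gives $\|z\|\le\frac\Theta\pi\|w_\theta\|$. Therefore
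\[
\|w\|\le\|z\|+\lambda^{(p+1)/2}I_1^{1/2}\le\frac\Theta\pi\|w_\theta\|+C .
\]
Since $(\Theta/\pi)^2<4p/(p+1)^2$, the bracket in \eqref{Ip} is at most $-c\|w\|^2+C$. By Young's inequality and $L\le L_0$,
\[
I_p'\le-cI_{p+2}+CI_{p+1}+C\le-I_p+C',
\]
and the claim follows.
\end{proof}

\begin{prop}[Uniform curvature bounds]\label{bound}
The quantities $h$, $\kappa$ and $D=\int\kappa_s^2\,ds$ are bounded on $[t_0,\cT)$.
\end{prop}

\begin{proof}
By \eqref{turn}, there are $\ell>0$ and $\Theta<\pi$ such that arcs of length at most $\ell$ have total curvature at most $\Theta$. Hence Lemma \ref{Lp} bounds $I_p$ for some $p>1$ close to $1$. H\"older's inequality now improves \eqref{turn} to $\int_\sigma\kappa\,ds\le C|\sigma|^{1-1/p}$. So $\Theta$ can be made as small as we like by decreasing $\ell$, and Lemma \ref{Lp} bounds $I_6$. In particular, $h\le I_2/2\pi$ is bounded.

Next, \eqref{var}, \eqref{kappa} and integration by parts give
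\[
D'=-2\int\kappa_{ss}\,\partial_t\kappa\,ds+\int\kappa(\kappa-h)\kappa_s^2\,ds=-\int(2\kappa_{ss}^2+P\kappa_{ss})\,ds,
\]
where $P=2(\kappa-h)(\kappa^2+\K)+\frac13\kappa^3-\frac12h\kappa^2$. Since $D=-\int\kappa\kappa_{ss}\,ds$, completing the square yields
\[
D'+D\le\frac18\int(P+\kappa)^2\,ds\le C(1+I_6)\le C'.
\]
Thus $D$ is bounded, and so is $\max\kappa\le I_1/L+\sqrt{LD}$.
\end{proof}

\subsection{Long time existence and convergence of the curvature}

\begin{proof}[Proof of Theorem \ref{main} {\rm(2)}]
Suppose that $\cT<\infty$. The speed is bounded, so the curves stay in a compact set. By Lemma \ref{higher} they converge smoothly to an immersion, which has $\kappa\ge\varepsilon$. Local existence extends the solution beyond $\cT$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(3)}]
Put
\[
\kb=I_1/L,\qquad V=\int(\kappa-\kb)^2\,ds,\qquad E=\int(\kappa-h)^2\,ds .
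\]
Then $V\le E=hA'-L'$. Since $h$ is bounded, Lemma \ref{LA} gives
\begin{equation}\label{energy}
\int_{t_0}^\infty E\,dt<\infty .
\end{equation}
As $\kappa-\kb$ has mean zero, the derivative of $\kb$ does not contribute to $V'$, and
\begin{equation}\label{V}
V'=-2D+2\int(\kappa-\kb)(\kappa-h)(\kappa^2+\K)\,ds-\int\kappa(\kappa-h)(\kappa-\kb)^2\,ds .
\end{equation}
This is bounded by Proposition \ref{bound}. An integrable function with bounded derivative tends to zero, so $V\to0$. Since $\kappa-\kb$ vanishes somewhere, $(\kappa-\kb)^2\le2\sqrt{VD}\to0$ uniformly. Finally, $h$ lies between $\min\kappa$ and $\max\kappa$.
\end{proof}

\section{The flow on rotationally symmetric surfaces}\label{rotation}

\subsection{Rotational symmetry and the Heintze--Karcher inequality}
Assume the hypotheses of Theorem \ref{main} (4), and let $r$ now denote the distance to $\pole$. Then $g=dr^2+\varphi(r)^2g_{\mathbb S^1}$, where $\varphi''=-\K\varphi$, $\varphi(0)=0$ and $\varphi'(0)=1$. The functions
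\[
\Phi=\int_0^r\varphi\qquad\text{and}\qquad f=\varphi'(r)\ge1
\]
are smooth on $\cM$ and satisfy $\nabla^2\Phi=fg$ and $\nabla f=-\K\nabla\Phi$. Along a curve $\Gamma=\partial\Omega$, put $u=\langle\nabla\Phi,N\rangle$. Then $|u|\le\varphi$ and
\begin{equation}\label{ids}
\Phi_{ss}=f-\kappa u,\qquad
f_{ss}=-\K f-\K_s\Phi_s-\kappa N(f),\qquad
\int u\,ds=2\int_\Omega f\,dA .
\end{equation}
Because $\K$ decreases and $\Phi$ increases with $r$, we have $\K_s\Phi_s\le0$.

\begin{lemma}[Heintze--Karcher inequality, after Brendle]\label{HK}
Every embedded closed curve $\Gamma=\partial\Omega$ with $\kappa>0$ satisfies
\[
\int\frac{\Phi_{ss}}{\kappa}\,ds=\int\frac f\kappa\,ds-2\int_\Omega f\,dA\ge0,
\]
with equality only if $\Gamma$ is a circle centered at $\pole$. In particular, if $\kappa$ is constant, then $\Gamma$ is such a circle.
\end{lemma}

\begin{proof}
The identity follows from \eqref{ids}. From each $x\in\Gamma$, follow the inward normal geodesic of the metric $f^{-2}g$, with unit speed in that metric, up to the last time $\tau_*(x)$ at which it minimizes the $f^{-2}g$-distance to $\Gamma$ in $\Omega$. These segments cover $\Omega$. For $\tau<\tau_*(x)$ there is no focal point, so near $x$ the level curves $\tau=\mathrm{const}$ are smooth. By the Gauss lemma they move with velocity $-fN$, where all quantities again refer to $g$.

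Let $J\,ds$ be their length element, where $ds$ is that of $\Gamma$. By \eqref{var} with $F=-f$ and by \eqref{ids},
\[
\partial_\tau J=-f\kappa J,\qquad
\partial_\tau f=-fN(f),\qquad
\partial_\tau\kappa=f\kappa^2-\kappa N(f)-\K_s\Phi_s .
\]
Hence $\partial_\tau(\kappa/f)=\kappa^2-\K_s\Phi_s/f\ge0$. So $\kappa$ stays positive, and
\[
\partial_\tau\Big(\frac{fJ}{\kappa}\Big)=-2f^2J+\frac{fJ}{\kappa^2}\,\K_s\Phi_s\le-2f^2J .
\]
The area element is $fJ\,d\tau\,ds$, so
\[
2\int_\Omega f\,dA\le\int_\Gamma\int_0^{\tau_*(x)}2f^2J\,d\tau\,ds\le\int_\Gamma\frac f\kappa\,ds .
\]

Equality forces $\K_s\Phi_s=0$ on $\Gamma$. At each point $\nabla\K$ is a multiple of $\nabla\Phi$, so $\K_s=0$ on $\Gamma$. By strict monotonicity, $r$ is constant on $\Gamma$. Finally, if $\kappa$ is constant, then equality holds because $\int\Phi_{ss}\,ds=0$.
\end{proof}

\subsection{No escape to infinity}
Along the flow, consider
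\[
Q=\int\kappa\Phi\,ds-\int_{\Omega_t}(f-\K\Phi)\,dA .
\]

\begin{lemma}[Evolution of $Q$]\label{Q}
We have $\displaystyle Q'\le2\int\frac{(\kappa-h)^2}{\kappa}\,\Phi_{ss}\,ds$.
\end{lemma}

\begin{proof}
Let $F=h-\kappa$. By \eqref{var}, $\partial_t(\kappa\,ds)=-(F_{ss}+\K F)\,ds$, and $\partial_t\Phi=Fu$ along the curve. Integrating by parts and using \eqref{ids},
\[
\frac d{dt}\int\kappa\Phi\,ds=\int F(\kappa u-\Phi_{ss}-\K\Phi)\,ds=\int F(f-\K\Phi-2\Phi_{ss})\,ds .
\]
Thus $Q'=2\int(\kappa-h)\Phi_{ss}\,ds$. Writing $\kappa-h=(\kappa-h)^2/\kappa+h-h^2/\kappa$, we obtain
\[
Q'=2\int\frac{(\kappa-h)^2}{\kappa}\,\Phi_{ss}\,ds-2h^2\int\frac{\Phi_{ss}}{\kappa}\,ds .
\]
The last integral is non-negative by Lemma \ref{HK}.
\end{proof}

\begin{prop}[Confinement]\label{confine}
The curves $\Gamma_t$ remain in a compact subset of $\cM$.
\end{prop}

\begin{proof}
Define $B>0$ by $-B^2=\lim_{r\to\infty}\K$. Since $\Phi\to\infty$, l'H\^opital's rule gives first $f/\Phi\to B^2$ and then $\varphi^2/\Phi^2\to B^2$ as $r\to\infty$. In particular, $|\Phi_{ss}|\le f+\kappa\varphi\le C(1+\Phi)$. Put $\mu(t)=\max_{\Gamma_t}\Phi$. Since $\kappa\ge\varepsilon$, Lemma \ref{Q} yields
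\begin{equation}\label{Qprime}
Q'\le CE\,(1+\mu).
\end{equation}

We now bound $\mu$ in terms of $Q$. Let $d(t)=\operatorname{dist}(\pole,\Omega_t)$. In this proof, $o(1)$ denotes a quantity that tends to zero as $\min\{t,d(t)\}\to\infty$. The region $\Omega_t$ is convex, has diameter at most $L_0$, and on it $\K=-B^2+o(1)$.

Fix a point of $\Gamma_t$. At the point of $\Gamma_t$ farthest from it, the curve touches a circle of radius at most $L_0$ from inside. There $\kappa\ge B\coth(BL_0)-o(1)$ by \eqref{hess}. By Theorem \ref{main} (3), the same bound holds on all of $\Gamma_t$. On the other hand, \eqref{ids} and $u\le\varphi$ give
\[
\int_{\Omega_t}(f-\K\Phi)\,dA=(2+o(1))\int_{\Omega_t}f\,dA=(1+o(1))\int u\,ds\le(B+o(1))\int\Phi\,ds .
\]
Consequently
\[
Q\ge\big(B\coth(BL_0)-B-o(1)\big)\int\Phi\,ds .
\]
Here $\coth(BL_0)>1$. Also $|\nabla\log\Phi|=B+o(1)$ on $\Gamma_t$ and $aA_0\le L\le L_0$, so $\int\Phi\,ds$ is comparable to $\mu$. Hence there is $S\ge t_0$ such that $Q\ge c\mu$ whenever $t\ge S$ and $d(t)\ge S$.

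If instead $d(t)\le S$, then $r\le S+L_0$ on $\Omega_t$, so $|Q|$ and $\mu$ are bounded. Therefore, for a suitable constant $\Lambda$,
\[
Q+\Lambda\ge c\,(1+\mu)\qquad\text{for all }t\ge S .
\]
Together with \eqref{Qprime}, this gives $\frac d{dt}\log(Q+\Lambda)\le CE$. By \eqref{energy}, $Q$ is bounded above, and hence so is $\mu$.
\end{proof}

\subsection{Exponential convergence}

\begin{proof}[Proof of Theorem \ref{main} {\rm(4)}]
By Proposition \ref{confine} and Lemma \ref{higher} (a), all derivatives $\partial_s^m\kappa$ are bounded. So every sequence $t_j\to\infty$ has a subsequence along which the curves, parametrized with constant speed, converge smoothly. The limit is embedded by Corollary \ref{closed} and has constant positive curvature by part (3). By Lemma \ref{HK} it is a circle centered at $\pole$. Its radius $R$ is determined by $2\pi\varphi(R)=\lim_{t\to\infty}L(t)$, so it does not depend on the sequence. Thus, uniformly on $\Gamma_t$ as $t\to\infty$,
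\[
r\to R,\qquad\kappa^2+\K\to\frac{\psi(R)}{\varphi(R)^2},\qquad\text{where }\psi=(\varphi')^2+\K\varphi^2 .
\]
Since $\psi(0)=1$ and $\psi'=\K'\varphi^2$, we have $\psi(R)<1$. Hence
\[
\omega_0:=\frac{1-\psi(R)}{\varphi(R)^2}>0 .
\]

We return to \eqref{V}. Wirtinger's inequality gives $D\ge(2\pi/L)^2V$, and $2\pi/L\to1/\varphi(R)$. Moreover, $h-\kb$ equals $0$ if $\alpha=0$ and $V/I_1$ if $\alpha=1$. Since $\kappa-\kb\to0$ uniformly, it follows that
\[
V'\le-2\big(\omega_0-o(1)\big)V\qquad\text{as }t\to\infty .
\]
Therefore $\|\kappa-\kb\|_{L^2}=O(e^{-\omega t})$ for every $\omega<\omega_0$.

All derivatives of $\kappa$ are bounded and $aA_0\le L\le L_0$. So the interpolation inequalities on the circle give
\[
\|\partial_s^m(\kappa-\kb)\|_\infty\le C_{m,\eta}\|\kappa-\kb\|_{L^2}^{1-\eta}\qquad\text{for all }m\ge0,\ \eta\in(0,1).
\]
As $|h-\kb|\le V/2\pi$, we conclude that $e_m(t)=O(e^{-\omega t})$ for all $m$ and all $\omega<\omega_0$. By Lemma \ref{higher} (b), there is an immersion $\gamma_\infty$ such that
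\[
\|\gamma_t-\gamma_\infty\|_{C^m}\le C_{m,\omega}\,e^{-\omega t}\qquad\text{for all }m\ge0,\ 0<\omega<\omega_0 .
\]
It parametrizes the circle of radius $R$ about $\pole$, and the preserved area or length passes to the limit.
\end{proof}

\end{document}
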